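\documentclass[final,leqno]{siamltex}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\pa}{\partial}
\newcommand{\var}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\noi}{\noindent}

\newtheorem{remark}[theorem]{Remark}

\title{Uniqueness for the Infinity Poisson Equation with a Vanishing Source}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Dirichlet problem for $\Delta_\infty u=f$, with the usual or the
normalized infinity Laplacian, when the source $f$ is nonnegative and has
zeros. Uniqueness of viscosity solutions is known for $f\equiv0$ and for
$f>0$, and the intermediate case has been a standing question. We prove
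comparison and uniqueness for every nonnegative real analytic source in the
plane. In any dimension, we prove the same for smooth sources which vanish
like a power of the distance to a submanifold, in particular for Morse--Bott
sources, and we allow certain singular points in the zero set. The bounded
domain and the continuous boundary data are arbitrary. Sources with zeros of
infinite order are not covered.
\end{abstract}

\begin{keywords}
infinity Laplacian, viscosity solution, comparison principle, tug-of-war
\end{keywords}

\begin{AMS}
35J70, 35B51, 35D40, 49L25
\end{AMS}

\pagestyle{myheadings}
\thispagestyle{plain}

\section{Introduction}
The infinity Poisson equation is the degenerate elliptic equation
\begin{equation}\label{eq}
\cL u:=|Du|^{\alpha-2}\,D^2u\,Du\cdot Du=f(x)\quad\hbox{in }\Om\subset\R^n ,
\end{equation}
where $\alpha=2$ or $\alpha=0$. The first choice comes from the theory of
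optimal Lipschitz extensions \cite{Ar}. The second one, called normalized,
governs tug-of-war games, where $f$ plays the role of a running cost
\cite{PSSW}.

In \cite{J}, Jensen proved that the Dirichlet problem has a unique viscosity
solution when $f\equiv0$; another proof is given in \cite{BB}. Uniqueness for
a strictly positive source is due to Peres, Schramm, Sheffield and Wilson
\cite{PSSW} and to Lu and Wang \cite{LW1,LW2}. It may fail when $f$ changes
sign \cite{PSSW,LW1}. These works leave open the case of a source $f\ge0$
which vanishes somewhere but not everywhere.

For $\alpha=0$, Armstrong and Smart \cite{AS} showed that a finite difference
version of the problem has a unique solution for every $f\ge0$. For the
equation itself, they obtained uniqueness for the source $f+c$ for all but
countably many constants $c$, which gives no information on a given $f$.
Right-hand sides depending also on $u$ are considered in \cite{BM,CJ}. The
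case $f\ge0$ is recorded as open in the recent paper \cite{Fe}.

In this paper we answer the question positively for all real analytic sources
in the plane. In any dimension, we answer it for smooth sources comparable to
a power of the distance to a submanifold, and we also allow some singular
points. We do not decide it for a general continuous source, nor for all
analytic sources when $n\ge3$.

We start from the method used by Barles, Dharmatti and Ramaswamy \cite{BDR} for
hybrid control problems. They multiply one of the two solutions by a constant
$\mu<1$. This rules out maximum points wherever a positive cost has to be paid,
and the rest of the comparison is localized by test functions which blow up at
the boundary of their domain. For (\ref{eq}), multiplication by a constant is
also the usual way to treat $f>0$ \cite{LW1,LW2}. When $f$ has zeros, it sends
the maximum points into the zero set, where the gradients may vanish and the
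usual arguments stop. We add two ingredients. First, we double the variables
with a blowing-up test function which makes displacements along the zero set
almost free. Second, we let $\mu$ vary: since there are uncountably many values
of $\mu$, two of them must select the same singular point, and this forces the
solutions to be very flat there.

Section 2 contains the notation and the assumptions. In section 3 we study
sub and supersolutions near a point where they touch. The comparison principle
is proved for regular zero sets in section 4, and for singular zero sets,
including the analytic planar case, in section 5.

\section{Preliminaries}\label{prelim}
We fix $\alpha\in\{0,2\}$ and set $\kappa=1+\alpha$, so that
$\cL(tu)=t^\kappa\cL u$ for $t>0$. Since $\cL(-u)=-\cL u$, all our results have
counterparts for $f\le0$. We write $B_r(x)$ for the open ball and
$B_r=B_r(0)$.

A continuous function $u$ is a subsolution, written $\cL u\ge f$, if
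$\cL\phi(x)\ge f(x)$ whenever $\phi\in C^2$ and $u-\phi$ has a local maximum at
$x$. Supersolutions are defined symmetrically. If $\alpha=0$ and $D\phi(x)=0$,
then $\cL\phi(x)$ means the largest eigenvalue of $D^2\phi(x)$ for subsolutions
and the smallest one for supersolutions. We call $(u,v)$ a {\em pair for $f$}
if $u,v$ are continuous and
$$\cL u\ge f\ge\cL v .$$
We use freely the stability of viscosity inequalities under locally uniform
limits, and that of subsolutions under suprema \cite{CIL}.

Our first assumption on the source is the following.

\medskip
\noi{\bf (F1)}: $f\in C^\infty(\Om)$, $f\ge0$, and every zero of $f$ has finite
order.
\medskip

Let $Z=\{f=0\}$. The order $k$ of a zero $z$ is even. We denote by $f_z$ the
{\em leading form} of $f$ at $z$, that is, the homogeneous polynomial
$$f_z(x)=\lim_{r\to0}r^{-k}f(z+rx).$$
With $k$ we associate the exponent
\begin{equation}\label{gamma}
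\gamma=\gamma(k)=1+\frac{k+1}{\kappa}\ \ge 2 .
\end{equation}
If $(u,v)$ is a pair for $f$, then
\begin{equation}\label{scal}
u_r(x)=r^{-\gamma}u(z+rx),\qquad v_r(x)=r^{-\gamma}v(z+rx)
\end{equation}
is a pair for $r^{-k}f(z+rx)$.

A zero $z$ is {\em regular} if, near $z$, the set $Z$ is a smooth submanifold,
of any dimension from $0$ to $n-1$, and
$$c\,\dist(x,Z)^k\le f(x)\le C\dist(x,Z)^k$$
for some $c,C>0$. For $k=2$ this is the Morse--Bott condition. The other zeros
are {\em singular}; they form a relatively closed subset of $\Om$. On them we
assume:

\medskip
\noi{\bf (F2)}: There are at most countably many singular zeros.

\noi{\bf (F3)}: If $z$ is a singular zero, then the zeros of $f_z$ other than
the origin are regular and lie on finitely many lines.
\medskip

We shall see that (F3) is automatic in the plane, and that so is (F2) if $f$ is
analytic.

We use the doubling of variables in the following form.

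\begin{lemma}\label{double}
Let $(u,v)$ be a pair for a continuous function $f$, and let $G,\Phi$ be $C^2$
functions with $G'>0$. Suppose that $u(y)-G(v(x))-\Phi(x,y)$ has a local maximum
at a point where $p=D_y\Phi$ and $q=-D_x\Phi$ are nonzero. If $X$ is parallel to
$q$ and $Y$ is parallel to $p$, then at this point
$$
\frac{|Y|^2}{|p|^\alpha}f(y)-(G')^\kappa\frac{|X|^2}{|q|^\alpha}f(x)
-\frac{G''}{(G')^2}|q|^2|X|^2\le\frac{d^2}{dt^2}\Big|_{t=0}\Phi(x+tX,y+tY),
$$
where $G',G''$ are evaluated at $v(x)$.
\end{lemma}

\begin{proof}
Given $\delta>0$, Theorem 3.2 of \cite{CIL} provides
$(p,M_1)\in\bar J^{2,+}u(y)$ and $(q,M_2)\in\bar J^{2,-}(G\circ v)(x)$ such that
$M_1Y\cdot Y-M_2X\cdot X$ exceeds the right-hand side by at most $\delta$. The
viscosity inequalities read
$$
\frac{M_1p\cdot p}{|p|^2}\ge\frac{f(y)}{|p|^\alpha},\qquad
\frac{M_2q\cdot q}{|q|^2}\le(G')^\kappa\frac{f(x)}{|q|^\alpha}
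+\frac{G''}{(G')^2}|q|^2 ,
$$
and we let $\delta\to0$.
\end{proof}

We also recall from \cite{CEG} that, if $\cL u\ge0$ in $B_R(x)$, then
\begin{equation}\label{ceg}
t\mapsto\frac1t\Big(\max_{\pa B_t(x)}u-u(x)\Big)\quad
\hbox{is nondecreasing on }(0,R).
\end{equation}

\section{Behavior at contact points}
We begin with two standard estimates.

\begin{lemma}\label{lip}
Let $u$ be continuous and bounded in $B_{4r}(z)$, let
$S=\sup_{B_{4r}(z)}u-u(z)$ and let $M\ge0$.
\begin{enumerate}
\item[(i)] If $\cL u\ge-M$, the Lipschitz constant of $u$ in $B_r(z)$ is at most
$C(S/r+(Mr)^{1/\kappa})$.
\item[(ii)] If $\cL u\ge0$, and $\cL u\ge M$ in a ball of radius $\delta r$
contained in $B_r(z)$, then $S\ge c_\delta\,r(Mr)^{1/\kappa}$ with
$c_\delta>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x\in B_r(z)$ and $\phi(y)=\ell\,(|y-x|-|y-x|^2/(12r))$. For
$0<|y-x|\le3r$ we have $\cL\phi\le-\ell^\kappa/(24r)$. If
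$$\ell>\frac4{9r}\big(\sup u-u(x)\big)+(24Mr)^{1/\kappa},$$
then $u-u(x)-\phi$ has no maximum in the punctured ball, and it is nonpositive
on the boundary. Hence $u(y)-u(x)\le\ell|y-x|$ in $B_{3r}(x)$. The choice $y=z$
gives $\sup u-u(x)\le C(S+r(Mr)^{1/\kappa})$, and (i) follows.

For (ii), let $M>0$, let $x_1$ be the center of the small ball, and define $a$
by $(2a)^\kappa(\delta r)^\alpha=M/2$. Then $u-a|x-x_1|^2$ has no maximum inside
this ball. So the oscillation of $u$ there is at least $a(\delta r)^2$, and we
apply (i) with $M=0$.
\end{proof}

Let $(u,v)$ be a pair for $f$, and let $z$ be a zero of order $k$ with
$u(z)=v(z)=0$. Suppose that, near $z$,
\begin{equation}\label{onesided}
u\le C|x-z|^\gamma,\qquad v\ge-C|x-z|^\gamma .
\end{equation}
By Lemma~\ref{lip}(i), applied to $u$ and $-v$, the functions (\ref{scal})
converge locally uniformly along a sequence $r\to0$. The limit is a pair
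$(\bar u,\bar v)$ for $f_z$ in $\R^n$ with $|\bar u|+|\bar v|\le C|x|^\gamma$.
We call it a {\em blow-up} of $(u,v)$ at $z$.

The next lemma localizes the doubling of variables by a ``friendly giant'', that
is, a test function which is infinite on the boundary, as in \cite{OL,BBL,BDR}.
It is also related to the sup-convolutions with variable radius of \cite{Ca}.

\begin{lemma}\label{giant}
Let $(u,v)$ be a pair in $B_2$ for a continuous $f\ge0$, with $u$ $1$-Lipschitz.
Let $G\in C^2(\R)$ be concave, with $0<G'\le\mu<1$, and assume $u\le G(v)$. For
$j\ge2$ and $(x,y)\in B_1\times B_2$, set
$$
\Phi(x,y)=\Big(\frac{|y-x|}{h(1-|x|^2)^2}\Big)^j,\qquad
\Psi(x,y)=u(y)-G(v(x))-\Phi(x,y).
$$
If $0<h\le h_0(j,\mu)$ and $\sup\Psi>0$, then $\Psi$ has a maximum point. There,
$\rho=|y-x|$ and $\ell=j\Phi/\rho$ satisfy $0<\rho\le2h$, $\ell\le1$,
\begin{equation}\label{g1}
u(y)-u(x)\le j\Phi ,
\end{equation}
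and, with $C=C(j)$,
\begin{equation}\label{g2}
f(y)-\frac{1+\mu}2f(x)+|G''(v(x))|\,\ell^{\kappa+1}\le Ch\,\ell^\kappa .
\end{equation}
\end{lemma}

\begin{proof}
Write $\zeta=1-|x|^2$. Where $\Psi>0$ we have
$\Psi+\Phi\le u(y)-u(x)\le\rho<3$, and therefore $0<\Psi\le\rho\le2h\zeta^2$.
So the supremum is attained.

At a maximum point, $p=D_y\Phi$ has length $\ell$, and $\ell\le1$ because $u$ is
$1$-Lipschitz. The function $\max_{\pa B_t(x)}u-(t/(h\zeta^2))^j$ is maximal at
$t=\rho$, where the first term equals $u(y)$. Letting $t$ decrease to $\rho$ in
(\ref{ceg}), we get (\ref{g1}).

The vector $q=-D_x\Phi$ satisfies $|q-p|\le4\ell\rho/\zeta\le8h\ell$. Take
$X=q/|q|$ and $Y=p/|p|$, so that $|X-Y|\le C\rho/\zeta$. The right-hand side in
Lemma~\ref{double} is at most
$$C\Phi\Big(\frac{|X-Y|}\rho+\frac1\zeta\Big)^2\le\frac{C\Phi}{\zeta^2}\le Ch\ell.$$
Multiplying by $\ell^\alpha$ gives (\ref{g2}) for small $h$.
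\end{proof}

\begin{lemma}\label{strict}
Let $(u,v)$ be a pair for a continuous $f\ge0$ and let $0<\mu<1$. If $u-\mu v$
has a local maximum at $z$, strict or not, then $f(z)=0$.
\end{lemma}

\begin{proof}
Suppose $f(z)>0$. After adding constants and rescaling a small ball, we may
assume that $z=0$, $u(0)=v(0)=0$, and that in $B_2$ the function $u$ is
$1$-Lipschitz, $u\le\mu v$ and $\inf f>\frac{1+\mu}2\sup f$. By
Lemma~\ref{lip}(ii), $\sup_{B_t}u\ge ct^2$ for small $t$. So, with $G(s)=\mu s$
and $j=4$, we have $\sup_y\Psi(0,y)>0$ for every $h$. This contradicts
(\ref{g2}) as $h\to0$.
\end{proof}

Optimizing the constant $\mu$ now gives a Liouville property.

\begin{lemma}\label{liou}
Let $S$ be a proper subspace of $\R^n$. Let $F$ be a homogeneous polynomial of
degree $k\ge2$, positive outside $S$ and invariant under translations along $S$.
If $0<\mu<1$, there is no pair for $F$ in $\R^n$ such that
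\begin{equation}\label{class}
u\le\mu v,\qquad|u|+|v|\le C_0\dist(\cdot,S)^\gamma .
\end{equation}
\end{lemma}

\begin{proof}
Suppose that the set $\cF$ of pairs satisfying (\ref{class}) is not empty. It is
compact for local uniform convergence by Lemma~\ref{lip}(i). It is invariant
under the dilations (\ref{scal}) with $z=0$ and under translations along $S$.

Let $\mu_*$ be the least $t\in[0,\mu]$ such that $u\le tv$ for all
$(u,v)\in\cF$. Lemma~\ref{lip}(ii) excludes $u\le0$, so $\mu_*>0$. By
Lemma~\ref{strict}, $\mu_*v-u>0$ outside $S$. Compactness and invariance then
give $c>0$ such that
$$\mu_*v-u\ge c\,\dist(\cdot,S)^\gamma\ge(c/C_0)|v|\quad\hbox{for all }(u,v)\in\cF.$$
This contradicts the minimality of $\mu_*$.
\end{proof}

\section{Uniqueness - Regular Zero Sets}\label{sec:reg}
In this section we prove a maximum principle for $u-\mu v$ when $f$ has no
singular zero. The dimension is arbitrary.

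\begin{theorem}\label{th:reg}
Let $\Om$ be open. Assume $(F1)$ and that all zeros of $f$ are regular. Let
$(u,v)$ be a pair for $f$ and let $0<\mu<1$. Then the set $K$ of points where
$u-\mu v$ attains its supremum over $\Om$ is either empty or noncompact.

In particular, if $\Om$ is bounded, $u,v\in C(\overline\Om)$ and $u\le v$ on
$\pa\Om$, then $u\le v$ in $\Om$.
\end{theorem}

\begin{proof}
The second assertion follows from the first by letting $\mu\to1$. For the first,
we assume that $K$ is compact and nonempty, and we argue in 4 steps. In Step 1 we
build a test function and state an estimate for $u(y)-\mu v(x)$. Steps 2 and 3
prove this estimate. In Step 4 we blow up and contradict Lemma~\ref{liou}.

\medskip
\noi{\bf Step 1:} Adding a constant, we may assume that $u\le\mu v$, with
equality exactly on $K$. By Lemma~\ref{strict}, $K\subset Z$. We replace $\Om$
by a small neighborhood of the part of $K$ lying in one component of $Z$. Then
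the dimension of $Z$ and the order $k$ are constant.

For $x$ near $K$, let $\pi(x)$ be the nearest point of $Z$ and let
$N(x)=x-\pi(x)$. Let $T(x)$ and $\Pi(x)$ be the orthogonal projections onto the
tangent and normal spaces of $Z$ at $\pi(x)$. We have
\begin{equation}\label{DN}
D|N|^2=2N,\qquad DN=\Pi+O(|N|).
\end{equation}
Let $\II$ be the normal-valued second fundamental form of $Z$, and define a
symmetric matrix $S(x)$ by
$$S(x)\xi\cdot\xi=\II_{\pi(x)}\big(T(x)\xi,T(x)\xi\big)\cdot N(x).$$
The derivatives of $f$ of order less than $k$ vanish on $Z$. So Taylor's formula
at $\pi(x)$ gives smooth functions $c_I$ such that
\begin{equation}\label{taylor}
f(x)=\sum_{|I|=k}c_I(x)N(x)^I,\qquad\hbox{while}\quad f(x)\ge c|N(x)|^k .
\end{equation}

We consider points $x,y$ in a small compact neighborhood $V$ of $K$, with
$|x-y|$ at most a small fixed number. Thus the above objects are defined on the
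segment $[x,y]$, and $|S|\le1/4$ there. Put
$$m=\frac{x+y}2,\qquad\xi=y-x,\qquad Q=|N(x)|^2+|N(y)|^2 .$$
For large parameters $\La$ and $M$, define
$$
\Gamma=T+\La\Pi+2c_1S,\qquad c_1=1-\frac1{2\La},\qquad
\beta(m)=\La^{-5/4}|m|^2+M|N(m)|^2,
$$
$$
\rho=\big(\Gamma(m)\xi\cdot\xi\big)^{1/2},\qquad d=e^{-\beta(m)}\rho .
$$
Note that $\frac12I\le\Gamma\le\La I$ and $\Pi\Gamma=\La\Pi$. The gauge $d$ makes
normal displacements much more expensive than tangential ones. The term $2c_1S$
will cancel the effect of the curvature of $Z$.

Fix $\var\in(0,1)$. For $0\le t<h$, let
$$\psi(t)=\frac{\var\,t^\gamma}{1-t/h}.$$
We claim that $\La$, $M$ and $h$ can be chosen so that
\begin{equation}\label{claim}
u(y)-\mu v(x)\le\psi(d)\quad\hbox{whenever }d<h .
\end{equation}

The parameters will be chosen in the order $\La$, $M$, $h$. In the proof of the
claim, $c$, $C$ and $O(\cdot)$ are independent of these three parameters,
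$C_\La$ may depend on $\La$, and $C'$ may depend on $\La$ and $M$. The symbol
$o(1)$ refers to $h\to0$ with $\La$ and $M$ fixed.

Let $\vartheta$ be smooth and nondecreasing, with $\vartheta(s)=s^{k/2}$ on
$[0,1]$ and $\vartheta$ constant on $[2,\infty)$. Our test function is
$\Phi=H(d,Q)$, where
$$
H(t,Q)=\psi(t)-a\,\frac{t^{k+2}}{\psi'(t)^\alpha}\,
\vartheta\Big(\frac Q{t^2}\Big),\qquad a=\La^{-3/4-\alpha/2},
$$
and $H(0,Q)=0$. The second term will compensate for the difference between
$f(x)$ and $f(y)$ close to $Z$. Since $\kappa(\gamma-1)=k+1$, we have
\begin{equation}\label{psi}
t^{k+1}\le C(1-t/h)\,\psi'(t)^\kappa,\qquad
0\le t\psi''(t)\le\frac{C\psi'(t)}{1-t/h}.
\end{equation}
It follows that, for $\La$ large,
\begin{equation}\label{H}
0\le H\le\psi,\qquad\tfrac12\psi'\le H_t\le2\psi' .
\end{equation}

\medskip
\noi{\bf Step 2:} Suppose that (\ref{claim}) fails for a sequence $h\to0$. Since
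$\Phi\to+\infty$ as $d\to h$, the function $u(y)-\mu v(x)-\Phi(x,y)$ then has a
positive maximum. At a maximum point we have $\xi\ne0$, $\xi\to0$ and
$u(y)>\mu v(x)$. Hence $x$ and $y$ approach $K$, and the maximum is interior.
Moreover $N(m)=o(1)$, so that $\rho/2\le d\le\rho$ for $\La$ large and $h$
small. From now on everything is evaluated at this point, and $\Gamma,T,\Pi$
without argument are taken at $m$.

Set
$$
\ell=\psi'(d),\qquad\Theta=\frac1{d\,\ell^\kappa},\qquad
\la=-\frac{H_Q}{d\,H_t},\qquad J=\frac{|\Gamma\xi|}\rho,\qquad
\sigma=\frac{|\Pi\Gamma\xi|}{|\Gamma\xi|}.
$$
Then $1/2\le J\le\sqrt\La$, $0\le\sigma\le1$, and
\begin{equation}\label{grad}
D\Phi=d\,H_t\,(D\log d-\la\,DQ),\qquad|\Pi\xi|=\frac{\sigma J\rho}\La .
\end{equation}
By (\ref{psi}), $\Theta d^{k+2}\le C$. By (\ref{H}), $\la$ is comparable to
$a\Theta d^k\vartheta'(Q/d^2)$. Therefore
\begin{equation}\label{la1}
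0\le\la\le Ca\Theta d^2Q^{k/2-1},\qquad\la\le\frac{Ca}{d^2},\qquad
\la\sqrt Q\le\frac{Ca}d ,
\end{equation}
\begin{equation}\label{la2}
\la\ge ca\Theta d^2Q^{k/2-1}\quad\hbox{if }Q\le d^2 .
\end{equation}
Expanding $N$ around $m$ and using (\ref{DN}), we also have
\begin{equation}\label{dN}
N(y)-N(x)=\Pi\xi+O(|\xi|R),\qquad\hbox{where }R=\sqrt Q+|\xi|^2 .
\end{equation}

The geometric part of the proof is contained in the following lemma.

\begin{lemma}\label{geom}
If $\La$ is large and $h$ is small, then $p=D_y\Phi$ and $q=-D_x\Phi$ are
nonzero. There are vectors $X$ parallel to $q$ and $Y$ parallel to $p$ with the
following properties, where dots denote derivatives at $t=0$ along
$(x+tX,y+tY)$.
\begin{enumerate}
\item[(i)] $|X|$, $|Y|$ and $|p|/|q|$ are $1+O(a)+o(1)$, and
$c\ell J\le|p|\le C\ell J$.
\item[(ii)] $\ddot Q\ge\frac12\sigma^2-C\sqrt Q-C'R^2$.
\item[(iii)] $\dot d=0$ and
$\ddot d/d\le-\La^{-5/4}+C\La\la^2Q+C_\La\sigma-\frac12M\sigma^2+o(1)$.
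\end{enumerate}
\end{lemma}

\medskip
Its proof is given at the end of the section.

\medskip
\noi{\bf Step 3:} We apply Lemma~\ref{double} with $G(s)=\mu s$ and divide by
$d\,H_t$. Since $\dot d=0$, we obtain $I_1\le I_2$, where
$$
I_1=\frac1{d\,H_t}\Big(\frac{|Y|^2}{|p|^\alpha}f(y)
-\mu^\kappa\frac{|X|^2}{|q|^\alpha}f(x)\Big),\qquad
I_2=\frac{\ddot d}d-\la\ddot Q+\frac{H_{QQ}}{d\,H_t}\,\dot Q^2 .
$$

We first bound $I_2$ from above. We have $H_{QQ}\le0$ unless
$d^2\le Q\le2d^2$, and $\dot Q^2\le CQ$. So the last term of $I_2$ is at most
$Ca\Theta Q^{k/2}$. By (\ref{la1}),
$$
\la^2Q\le Ca^2\Theta Q^{k/2},\qquad C'\la R^2\le o(1)\,\Theta Q^{k/2}+o(1).
$$
Also $C\la\sqrt Q\le\frac14\La^{-5/4}+C\La^{5/4}\la^2Q$. Given $\La$, we choose
$M$ so that $C_\La\sigma-\frac12M\sigma^2\le\frac14\La^{-5/4}$ for all $\sigma$.
Finally,
$$\La^{5/4}a^2+a\le2\La^{-1/4-\alpha/2}\le2\La^{-1/4}J^{-\alpha}.$$
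With these estimates, Lemma~\ref{geom} gives, for small $h$,
\begin{equation}\label{I2}
I_2\le-\tfrac12\La^{-5/4}-\tfrac12\la\sigma^2
+C\La^{-1/4}\Theta J^{-\alpha}Q^{k/2}+o(1).
\end{equation}

Next we bound $I_1$ from below. By (\ref{taylor}), $f(x)+f(y)\ge cQ^{k/2}$ and
$$|f(y)-f(x)|\le CQ^{(k-1)/2}|N(y)-N(x)|+C|\xi|Q^{k/2}.$$
We combine this with Young's inequality, with (\ref{dN}) and with
$Q^{k/2-1}|\xi|^6\le|\xi|^4Q^{k/2}+|\xi|^{k+4}$. For small $h$, the result is
$$
f(y)-\frac{1+\mu}2f(x)\ge cQ^{k/2}-CQ^{k/2-1}|\Pi\xi|^2-C|\xi|^{k+4}.
$$
Since $\Theta|\xi|^{k+4}=o(1)$, Lemma~\ref{geom}(i) gives, for $\La$ large,
\begin{equation}\label{I1}
I_1\ge c\,\Theta J^{-\alpha}Q^{k/2}
-C\Theta J^{-\alpha}Q^{k/2-1}|\Pi\xi|^2-o(1).
\end{equation}

It remains to absorb the middle term of (\ref{I1}). If $Q>d^2$, then
$|\Pi\xi|^2\le\rho^2/\La\le4Q/\La$, and this term is at most
$C\La^{-1}\Theta J^{-\alpha}Q^{k/2}$ in size. If $Q\le d^2$, then by
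(\ref{grad}) and (\ref{la2}) its size is at most
$$C\,\frac{J^{2-\alpha}}{\La^2a}\,\la\sigma^2\le C\La^{-1/4}\la\sigma^2 .$$
In both cases, once $\La$ is fixed large enough, (\ref{I2}) and (\ref{I1}) give
$$0\le I_2-I_1\le-\tfrac12\La^{-5/4}+o(1).$$
This contradiction proves (\ref{claim}).

\medskip
\noi{\bf Step 4:} Fix $z\in K$ and subtract constants so that $u(z)=v(z)=0$.
This does not change $u(y)-\mu v(x)$. Taking $x=z$ and then $y=z$ in
(\ref{claim}), we get (\ref{onesided}). Let $(\bar u,\bar v)$ be a blow-up at
$z$, and let $S_0$ be the tangent space of $Z$ at $z$. Since $d\le\rho$ and
$\Gamma(z)$ is the identity on $S_0$, (\ref{claim}) gives
$$\bar u(x+\xi)-\mu\bar v(x)\le\var|\xi|^\gamma\quad
\hbox{for }x\in\R^n,\ \xi\in S_0 .$$
The blow-up does not depend on $\var$, so we may let $\var\to0$. Hence the
functions
$$\hat u(x)=\sup_{\xi\in S_0}\bar u(x+\xi),\qquad
\hat v(x)=\inf_{\xi\in S_0}\bar v(x+\xi)$$
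satisfy $\bar u\le\hat u\le\mu\hat v\le\mu\bar v$.

By (\ref{taylor}), $f_z$ is invariant along $S_0$ and positive outside $S_0$. The
subsolutions $\max(\bar u,\bar u(\cdot+\xi))$ are locally uniformly bounded,
hence locally equi-Lipschitz, and similarly for $\bar v$. So $(\hat u,\hat v)$ is
a pair for $f_z$. Being invariant along $S_0$, it satisfies
$|\hat u|+|\hat v|\le C\dist(\cdot,S_0)^\gamma$. This contradicts
Lemma~\ref{liou}.

\medskip
It remains to prove the lemma used in Step 2.

\medskip
\noi{\bf Proof of Lemma~\ref{geom}.} In the variables $(m,\xi)$, let
$$
P_0=D_\xi\log d=\frac{\Gamma\xi}{\rho^2},\qquad
W_0=D_m\log d=\frac{D_m(\Gamma\xi\cdot\xi)}{2\rho^2}-D\beta ,
$$
$$
P=P_0-\la\big(N(y)-N(x)\big),\qquad W=W_0-2\la\big(N(x)+N(y)\big).
$$
By (\ref{grad}), $p=d\,H_t(P+W/2)$ and $q=d\,H_t(P-W/2)$. We have
$|P_0|=J/\rho\ge1/|\xi|$ and $|W_0|\le C'$. From (\ref{la1}) and (\ref{dN}),
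\begin{equation}\label{PW}
\frac{|P-P_0|}{|P_0|}\le Ca\sigma+CR,\qquad
\frac{|W|}{|P_0|}\le\min\Big(Ca+C'|\xi|,\ \frac{C'R}{|\xi|}\Big).
\end{equation}
We take
$$
X=\Big(1-\frac\tau2\Big)\frac{P-W/2}{|P|},\qquad
Y=\Big(1+\frac\tau2\Big)\frac{P+W/2}{|P|},\qquad
\tau=-\frac{P_0\cdot W+W_0\cdot P}{P_0\cdot P+W_0\cdot W/4}.
$$
Then
$$
\nu:=\dot m=\frac{P+\tau W/4}{|P|},\qquad
\eta:=\dot\xi=\frac{W+\tau P}{|P|},
$$
and $\tau$ is chosen precisely so that $\dot d/d=P_0\cdot\eta+W_0\cdot\nu=0$.

The denominator of $\tau$ is at least $|P_0|^2/2$. Since $TN(x)$ and $TN(y)$ are
$O(|\xi|\sqrt Q)$, we have
$|P_0\cdot(N(x)+N(y))|\le C|P_0|(\sigma+|\xi|)\sqrt Q$. Therefore
$$|\tau|\le\min\big(Ca\sigma+C'|\xi|,\ C'R/|\xi|\big).$$
Together with (\ref{PW}), this proves (i), and also
\begin{equation}\label{nu}
\Big|\nu-\frac{\Gamma\xi}{|\Gamma\xi|}\Big|\le Ca\sigma+C'R,\qquad
|\xi||\eta|\le C'R .
\end{equation}
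In particular $|\Pi\nu|\ge\sigma/2-C'R$.

For (ii), note that
$\Pi(x)X+\Pi(y)Y=2\Pi\nu+O(|\xi|^2+|\xi||\eta|)$ has length at least
$\sigma-C'R$. By (\ref{DN}),
$$
\ddot Q\ge2|\Pi(x)X|^2+2|\Pi(y)Y|^2-C\sqrt Q
\ge\tfrac12\sigma^2-C'R^2-C\sqrt Q .
$$

We turn to (iii). Let $e=\xi/|\xi|$, $e_0=Te$, $z=\pi(m)$ and
$w=\II_z(e_0,e_0)$. The vector $w$ is normal to $Z$. Along the straight line
$z+te_0$ we have
$$\Pi(z+te_0)e_0=-tw+O(t^2),\qquad N(z+te_0)=-\tfrac12t^2w+O(t^3).$$
Consequently, at the point $z$ and with $e_0$ held fixed,
\begin{equation}\label{jets}
\begin{gathered}
\tfrac12D(\Gamma e_0\cdot e_0)=c_1w,\qquad
(\pa_{e_0}\Gamma)e_0=-(\La-1)w,\\
\tfrac12(\pa_{e_0}^2\Gamma)e_0\cdot e_0=(\La-1-c_1)|w|^2 .
\end{gathered}
\end{equation}

Let $E$ denote any quantity bounded in size by $C_\La\sigma+o(1)$, and put
$b=|D\beta(m)|+\la\sqrt Q$. Since $|\Pi e|\le\sigma$, (\ref{PW}) and (\ref{nu})
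show that each of $e$, $\nu$, $|\xi|P_0$ and $|\xi|P$ equals $e_0+E$. Also
$\rho/|\xi|=1+E$. By (\ref{jets}), both $W_0$ and $W$ equal $c_1w+E+O(b)$. As
$w\cdot e_0=0$, the formula for $\tau$ gives $\tau P=E+O(b)$. The factor
$1/(|P||\xi|)$ equals $1+E$ and is at most $2$. Hence
$$\frac\eta{|\xi|}=c_1w+\omega,\qquad\hbox{with }\omega=E+O(b).$$

Let $U=\rho^2/2$. Then
$\ddot U=\Gamma\eta\cdot\eta+2(\pa_\nu\Gamma)\xi\cdot\eta
+\frac12(\pa_\nu^2\Gamma)\xi\cdot\xi$, and (\ref{jets}) gives
\begin{eqnarray*}
\frac{\ddot U}{|\xi|^2}&=&\Gamma\omega\cdot\omega
+\big(2(c_1\La-\La+1)w+E\big)\cdot\omega\\
&&+\big(c_1^2\La-2c_1(\La-1)+\La-1-c_1\big)|w|^2+E\\
&=&\Gamma\omega\cdot\omega+(w+E)\cdot\omega-\frac{|w|^2}{4\La}+E .
\end{eqnarray*}
The last equality is the reason for our choice of $c_1$. Since
$w\cdot\omega-|w|^2/(4\La)\le\La|\omega|^2$, we get
$\ddot U\le(C\La b^2+|E|)|\xi|^2$. The second derivative of $\log\rho$ is at most
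$\ddot U/\rho^2$. Using $\dot d=0$, we conclude that
$$\frac{\ddot d}d\le C\La b^2+|E|-\ddot\beta .$$
Finally, $\La b^2\le C\La^{-3/2}+2\La\la^2Q+o(1)$, and
$$
\ddot\beta=2\La^{-5/4}|\nu|^2+2M|\Pi\nu|^2+o(1)
\ge\tfrac32\La^{-5/4}+\tfrac12M\sigma^2-o(1).
$$
For $\La$ large this is (iii), and the theorem is proved.
\end{proof}

\section{Uniqueness - Singular Zero Sets}\label{sec:sing}
At a singular zero there is no submanifold along which to slide. We use instead
two values of $\mu$ at once. This leaves room for a concave change of unknown,
a device which goes back to \cite{J,BB} for the infinity Laplacian, and which we
can now apply at every small scale.

\begin{theorem}\label{th:main}
Let $\Om\subset\R^n$ be bounded and open, and assume $(F1)$--$(F3)$. Let
$u,v\in C(\overline\Om)$ be respectively a subsolution and a supersolution of
(\ref{eq}). If $u\le v$ on $\pa\Om$, then $u\le v$ in $\Om$.
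\end{theorem}

\medskip
No condition is imposed on $f$ near $\pa\Om$. We check at the end of the section
that the assumptions hold for analytic sources in the plane.

\begin{proof}
Suppose that $\max(u-v)>0$. In Step 1 we reduce the problem to a homogeneous
polynomial source. In Step 2 we show that the resulting functions touch only at
the origin. In Step 3 we decrease $\mu$ until a new contact appears, and we show
that such a contact is impossible. We need the following growth estimate, whose
proof is postponed.

\begin{lemma}\label{growth}
Let $0<\mu_1<\mu_2<1$. Let $(u,v)$ be a bounded pair in $B_R(z)$ for a continuous
$f$ with $0\le f\le C_0|x-z|^k$. Assume that
\begin{equation}\label{kink}
u(z)=v(z)=0,\qquad u\le\min(\mu_1v,\mu_2v).
\end{equation}
Then $|u|+|v|\le C|x-z|^{\gamma(k)}$ in $B_{R/20}(z)$, where $C$ depends only on
$k,\mu_1,\mu_2,C_0,R$ and an upper bound for $u$.
\end{lemma}

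\medskip
\noi{\bf Step 1:} For all $\mu<1$ close to $1$, the maximum points of $u-\mu v$
form a nonempty compact subset of $\Om$. This set contains a singular zero;
otherwise Theorem~\ref{th:reg} would fail in the complement of the singular
zeros. By (F2), one singular zero $z$ is a maximum point for two values
$\mu_1<\mu_2$. After subtracting constants, (\ref{kink}) holds.

Let $F=f_z$, let $k$ be its degree and let $\gamma=\gamma(k)$. By
Lemma~\ref{growth} we can blow up at $z$. So, for some $C_0$, the set $\cF$ of
pairs for $F$ in $\R^n$ such that
$$u\le\min(\mu_1v,\mu_2v),\qquad|u|+|v|\le C_0|x|^\gamma$$
is not empty. It is compact and invariant under the dilations (\ref{scal})
centered at the origin. From now on $(u,v)$ denotes an element of $\cF$.

We shall use twice the following observation.

\medskip
\noi{\bf (P)}: {\em If $0<t<1$, $u\le tv$ in $\R^n$, and equality holds at
$x_1\ne0$, then $F(x_1)=0$. Moreover, equality holds on all of
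$\{sx_1:0<s\le1\}$ or on all of $\{sx_1:s\ge1\}$.}
\medskip

Indeed, by Lemma~\ref{strict} and (F3), the contact set lies on finitely many
lines through the origin. If the last assertion were false, the open half-line
through $x_1$ would contain a point of strict inequality on each side of $x_1$.
In a thin open cylinder around the segment joining these two points, the contact
set would be compact and nonempty. This contradicts Theorem~\ref{th:reg}.

\medskip
\noi{\bf Step 2:} Let $\mu=(\mu_1+\mu_2)/2$. We claim that, for some $c>0$,
\begin{equation}\label{gap}
\mu v-u\ge c|x|^\gamma\quad\hbox{for all }(u,v)\in\cF .
\end{equation}
By compactness and invariance, it is enough to exclude $u(x_1)=\mu v(x_1)$ for
$x_1\ne0$. The equality $u=\mu v$ is possible only where $u=v=0$. So (P) would
give a segment $I$ of regular zeros of $F$, of some order $k'$, on which
$u=v=0$. Lemma~\ref{growth}, applied at the points of $I$, gives
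$|u|+|v|\le C\dist(\cdot,I)^{\gamma(k')}$ near the midpoint of $I$. A blow-up at
this midpoint contradicts Lemma~\ref{liou}.

\medskip
\noi{\bf Step 3:} Let $\mu_*$ be the least $t\in[0,\mu_1]$ such that $u\le tv$
for all $(u,v)\in\cF$. As in Lemma~\ref{liou}, $\mu_*>0$. There are a pair
$(u,v)\in\cF$ and a unit vector $e$ with $u(e)=\mu_*v(e)$; otherwise
$\mu_*v-u\ge c|v|$ on $\cF$, and $\mu_*$ would not be minimal. By (P), $F(e)=0$
and $u=\mu_*v$ on $I$, where $I$ is now $\{se:0<s\le1\}$ or $\{se:s\ge1\}$. By
(\ref{gap}),
$$c|x|^\gamma\le v(x)\le C_0|x|^\gamma\quad\hbox{on }I.$$
Thus $v$ is not constant on $I$. We shall prove that it is.

Let $\Sigma$ be a narrow closed circular cone around the half-line through $e$,
in which $F$ vanishes only on the axis. By Lemma~\ref{strict} and the compactness
and invariance of $\cF$,
\begin{equation}\label{side}
\mu_*v-u\ge c|x|^\gamma\quad\hbox{on }\pa\Sigma .
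\end{equation}
The axis is straight, so (\ref{taylor}) and homogeneity give
$|\pa_eF|\le CF/|x|$ in a slightly wider cone. Hence there is $C_1\ge2$ such
that, for $t\ne0$,
$$
F(x+te)\ge\mu_2^\kappa F(x)\quad\hbox{in }
\Sigma_t=\Sigma\cap\{|x|\ge C_1|t|\}.
$$
So $(u(\cdot+te)/\mu_2,\,v)$ is a pair for $F$ in the interior of $\Sigma_t$.

For $0<\theta<1$, let $\mu'=\theta\mu+(1-\theta)\mu_*$, which is less than
$\mu_2$, and let $w(x)=u(x+te)-\mu'v(x)$. By Lemma~\ref{lip}(i),
$$
w\le C|t||x|^{\gamma-1}-\theta(\mu v-u)-(1-\theta)(\mu_*v-u)\quad
\hbox{in }\Sigma_t .
$$
By (\ref{gap}), $w\to-\infty$ at infinity. By Theorem~\ref{th:reg}, $w$ attains
its maximum over $\Sigma_t$ at some point of $\pa\Sigma_t$. On the spherical part
of the boundary, $w\le C|t|^\gamma$. On the lateral part, (\ref{gap}) and
(\ref{side}) give $w\le C|t||x|^{\gamma-1}-c|x|^\gamma\le C|t|^\gamma$. These
constants do not depend on $\theta$. Letting $\theta\to0$, we get
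$$u(x+te)\le\mu_*v(x)+C|t|^\gamma\quad\hbox{in }\Sigma_t .$$

If $x$ and $x+te$ belong to $I$ and $|t|$ is small, this reads
$v(x+te)-v(x)\le C|t|^\gamma$. We may exchange the two points, and $\gamma>1$.
So $v$ is constant on $I$, which is the desired contradiction.

\medskip
\noi{\bf Proof of Lemma~\ref{growth}.} Let $z=0$, $\mu=(\mu_1+\mu_2)/2$ and
$\theta=(\mu_2-\mu_1)/4$, so that $u\le\mu v-2\theta|v|$. Set
$A(r)=\max_{\overline{B_r}}u$. We claim that there are a small $\tau$ and a
constant $C$ such that, for $8r<R$,
\begin{equation}\label{alt}
A(\tau r)\le\tau^{\gamma+1}A(8r)\qquad\hbox{or}\qquad A(8r)\le Cr^\gamma .
\end{equation}

Suppose that the first inequality fails, and put $\var=\tau^{\gamma+1}$. We
replace $u(x)$ by $u(rx)/(C_1A(8r))$, and likewise $v$. By Lemma~\ref{lip}(i) we
can choose $C_1$ so that the new $u$ is $1$-Lipschitz in $B_2$. Then
$\max_{\overline{B_\tau}}u\ge\var/C_1$, and the new source satisfies
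$$f\le C\big(r^\gamma/A(8r)\big)^\kappa\quad\hbox{in }B_2.$$
Choose an even convex function $g\in C^2(\R)$ with $g(0)=0$, $|g'|\le1$ and
$$g''(s)\ge\frac c{(|s|+\var)|\log\var|}\quad\hbox{for }|s|\le1 .$$
The function $G(s)=\mu s-\theta g(s)$ is concave, $\mu_1\le G'\le\mu_2$, and
$u\le G(v)-\theta|v|$.

We apply Lemma~\ref{giant} with $h=\sqrt\tau$ and $j=2\gamma+4$. Testing with
$x=0$ shows that $\sup\Psi\ge\var/C_1-\tau^{\gamma+2}\ge c\var$ for $\tau$ small.
At the maximum point, (\ref{g1}) gives
$$\ell\rho=j\Phi\ge u(y)-u(x)\ge\Psi+\theta|v(x)|\ge c\,(\var+|v(x)|).$$
Since $\ell\rho\le2h$, we have $|v(x)|\le1$ for $\tau$ small. Therefore
$$\ell\ge c\var,\qquad|G''(v(x))|\,\ell\ge\frac c{h|\log\var|}.$$
We fix $\tau\le8^{-\gamma}$ so small that the last quantity exceeds $1+Ch$, with
$C$ as in (\ref{g2}). Then (\ref{g2}) gives $(c\var)^\kappa\le\ell^\kappa\le f(x)$.
This is the second inequality in (\ref{alt}).

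By (\ref{alt}), the ratio $\tilde A(t)=A(t)/t^\gamma$ satisfies
$\tilde A(\tau t/8)\le\max(\tilde A(t),C)$ for $t<R$. So it is bounded, and
$u\le C|x|^\gamma$. Lemma~\ref{lip}(i) now bounds $u$ from below, hence also
$v\ge u/\mu_1$. Applied to $-v$, it bounds $v$ from above. This proves the lemma
and the theorem.
\end{proof}

\medskip
We end by verifying the assumptions for analytic sources in the plane.

\begin{corollary}\label{cor}
Let $\Om\subset\R^2$ be bounded and open, and let $f\ge0$ be real analytic in
$\Om$. Then the comparison principle of Theorem~\ref{th:main} holds. In
particular, for each $g\in C(\pa\Om)$, equation (\ref{eq}) has at most one
viscosity solution $u\in C(\overline\Om)$ with $u=g$ on $\pa\Om$.
\end{corollary}

\begin{proof}
We may assume that $\Om$ is connected. If $f\equiv0$, the result is Jensen's
theorem \cite{J}. Otherwise (F1) holds.

Near a zero $z$, factor $f$ in the ring of convergent power series as a unit
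times $g_1^{k_1}\cdots g_s^{k_s}$, with distinct irreducible $g_i$. A reduced
plane curve has isolated singular points. So at any zero other than $z$ and close
to $z$, exactly one $g_i$ vanishes, and $Dg_i\ne0$ there. Such a zero is regular.
Thus the singular zeros are isolated, which gives (F2).

A nonzero homogeneous polynomial in two variables is a product of powers of real
linear forms and of a form which does not vanish outside the origin. This gives
(F3).
\end{proof}

\begin{remark}{\rm
Theorem~\ref{th:main} remains true for a source $\phi f$, where $\phi$ is any
positive continuous function and $f$ satisfies (F1)--(F3). Indeed, suppose that
the maximum of $u-v$ over some $\Om'\Subset\Om$ exceeds its maximum over
$\pa\Om'$. Choose a smooth $\tilde\phi$ with
$(1-\delta)\tilde\phi\le\phi\le(1+\delta)\tilde\phi$ in $\Om'$. Then
$(1-\delta)^{-1/\kappa}u$ and $(1+\delta)^{-1/\kappa}v$ form a pair for
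$\tilde\phi f$, and for small $\delta$ this pair contradicts the theorem.}
\end{remark}

\begin{remark}{\rm
Let $\alpha=0$, let $f$ be bounded and continuous, and let $\Om$ be connected
with finite diameter for the path distance. Armstrong and Smart
\cite[Section 2]{AS} proved that $-\cL u=f$ has a solution for any continuous
boundary data. They also proved that, if it is unique, the values of their
boundary-biased tug-of-war game converge to it uniformly as the step tends to
zero. For the sources treated here, the Dirichlet problem therefore has exactly
one solution, and the game values converge without passing to a subsequence.}
\end{remark}

\end{document}
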